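\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hall--Littlewood positivity]{A proof of the Hall--Littlewood positivity conjecture for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

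\begin{abstract}
We show that the normalized Hall--Littlewood coefficients of an integral form Macdonald polynomial are the law of an explicit growth process of Young diagrams. This proves a positivity conjecture of Bhattacharya and its dual. In an appendix, we prove the Jack limit of Haglund's Schur positivity conjecture for all rectangles.
\end{abstract}

\maketitle

\section{Introduction}

When one of its two parameters is a power of the other, an integral form Macdonald polynomial is expected to have two positivity properties. The first, conjectured by Haglund, concerns the Schur basis. The second, conjectured by Bhattacharya, concerns the Hall--Littlewood basis; it is recorded as open in \cite[Conjecture~1.5]{BDHT26}, where it is checked for partitions of size at most $14$ and exponents at most $10$. We prove the second conjecture in a stronger form. The method is the one Hikita \cite{Hik24} introduced for the Stanley--Stembridge conjecture: rescale the coefficients to have total mass one, guess a Markov chain with this law, and confirm the guess with the modular law.

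\subsection{Main results}\label{Sec:Main}

Let $J_\lambda=J_\lambda(x;q,t)$ be the integral form Macdonald polynomial, and let $P_\mu=P_\mu(x;t)$ and $Q_\mu=J_\mu(x;0,t)$ be the Hall--Littlewood functions. Put $\n(\lambda)=\sum_i(i-1)\lambda_i$ and
\[
\hJ_\lambda\coloneqq t^{-\n(\lambda)}J_\lambda,\qquad \hQ_\mu\coloneqq t^{-\n(\mu)}Q_\mu .
\]
These functions take the value $1$ at $x=(1,t,t^2,\ldots)$ \cite[VI.8]{Mac95}. Hence the coefficients of $\hJ_\lambda\hQ_\nu$ in the basis $\{\hQ_\mu\}$ add up to $1$. We shall realize them as probabilities for $0<q,t<1$. Throughout, $\lambda\vdash n$ and $\nu$ are fixed partitions.

\subsubsection{The schedule}

The partition $\nu$ will be the initial state, while $\lambda$ prescribes the rule used at each step. Number the cells $(i,j)$, $1\le j\le\lambda_i$, by $1,\ldots,n$ in order of decreasing $j$, and for equal $j$ in order of increasing $i$. We identify cells with their numbers. Let $C$ be the set of cells $(i,j)$ with $j<\lambda_i$.

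\begin{dfn}\label{Def:Schedule}
For a cell $v=(i,j)$, put
\begin{align*}
\e_\lambda(v)&\coloneqq\#\{(i',j')\in\lambda\mid j'>j+1,\text{ or }j'=j+1\text{ and }i'\le i\},\\
\eta_v&\coloneqq\begin{cases}q^{\lambda_i-j}\,t^{\lambda'_{j+1}-i}&\text{if }v\in C,\\ 1&\text{otherwise.}\end{cases}
\end{align*}
\end{dfn}

The function $\e_\lambda$ is weakly increasing and $0\le\e_\lambda(v)<v$. If $v=(i,j)\in C$, then $\e_\lambda(v)$ is the number of the cell $(i,j+1)$, and
\begin{equation}\label{Eqn:Jump}
\e_\lambda(v-1)<\e_\lambda(v).
\end{equation}

\subsubsection{Probabilistic model}

\begin{dfn}\label{Def:Process}
Begin with rows of lengths $\nu_1,\nu_2,\ldots$, infinitely many of which are empty. For $v=1,\ldots,n$, add one box as follows, where $r=\e_\lambda(v)$.
\begin{itemize}
\item The rows used at steps $r+1,\ldots,v-1$ are \emph{closed}. The others are \emph{open}.
\item Visit the open rows in order of weakly decreasing length, and skip each of them independently with probability $t$. There is one exception: if $v\in C$, the row used at step $r$ is skipped with probability $t\eta_v$.
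\item Add the box to the first row which is not skipped.
\end{itemize}
Let $\X_v$ be the partition formed by the row lengths after step $v$, and let $w_v$ be the new length of the row used at that step.
\end{dfn}

The word $w_1\cdots w_v$ lists the columns in which the partition has grown, so it encodes a standard tableau of shape $\X_v/\nu$. We now compute its transition probabilities. We write $[A]$ for $1$ if $A$ is true and $0$ otherwise. For an arbitrary word $w$ in the positive integers and $0\le r\le|w|$, put $\psi^{(r)}_0(w)\coloneqq0$ and
\begin{equation}\label{Eqn:Psi}
\psi_c^{(r)}(w)\coloneqq t^{\,\nu'_c+\#\{i\,\mid\, w_i=c\}-\#\{i>r\,\mid\, w_i\ge c\}}\qquad(c\ge1).
\end{equation}

Since $\e_\lambda$ is weakly increasing, the steps $r+1,\ldots,v-1$ in Definition~\ref{Def:Process} use distinct rows. So the closed rows have lengths $w_{r+1},\ldots,w_{v-1}$, and the exponent in \eqref{Eqn:Psi} counts the open rows of length at least $c$. If $v\in C$, then \eqref{Eqn:Jump} shows that the row used at step $r$ is open and has length $w_r$. We have $w_v\le c$ exactly when all open rows of length at least $c$ are skipped. Thus, with $w=w_1\cdots w_{v-1}$ and $w_0=0$,
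\begin{equation}\label{Eqn:Transition}
\Prob\{w_v\le c\mid w\}=\eta_v^{[c\le w_r]}\,\psi_c^{(r)}(w).
\end{equation}
In particular, the order in which rows of equal length are visited does not matter. The probability that $w_v=1$ is a monomial in $q$ and $t$. For $c\ge2$, the probability that $w_v=c$ is either zero or a monomial times one factor $1-q^it^j$ with $i\ge0$ and $j\ge1$, namely the probability of not skipping all open rows of length $c-1$.

\subsubsection{Probabilistic formula}

\begin{thm}\label{Thm:Main}
For all partitions $\lambda\vdash n$ and $\nu$, we have
\[
\hJ_\lambda(x;q,t)\,\hQ_\nu(x;t)=\sum_{\mu}\Prob\{\X_n=\mu\}\,\hQ_\mu(x;t).
\]
\end{thm}

\begin{example}
Let $\lambda=(2,1)$ and $\nu=\emptyset$. Then $\e_\lambda=(0,1,1)$, $C=\{2\}$ and $\eta_2=q$. The words $121$, $112$ and $111$ have probabilities $1-qt$, $qt(1-t)$ and $qt^2$. Hence $J_{21}=(1-qt^2)Q_{21}+qQ_{111}$.
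\end{example}

Let $m_i(\mu)$ be the number of parts of $\mu$ equal to $i$, and put
\[
\widetilde P_\mu\coloneqq(1-t)^{-\ell(\mu)}Q_\mu=\prod_{i\ge1}[m_i(\mu)]_t!\cdot P_\mu .
\]

\begin{corollary}\label{Cor:Positive}
For all positive integers $a$ and $b$, we have
\[
\frac{J_\lambda(x;z^a,z^b)}{(1-z)^n}\,\widetilde P_\nu(x;z^b)\in\sum_\mu\Z_{\ge0}[z]\,\widetilde P_\mu(x;z^b).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Main}, the coefficient of $\widetilde P_\mu$ is
\[
t^{\n(\lambda)+\n(\nu)-\n(\mu)}\,\frac{(1-t)^{\ell(\mu)-\ell(\nu)}}{(1-z)^{n}}\,\Prob\{\X_n=\mu\}
\]
at $(q,t)=(z^a,z^b)$. A word leading to $\mu$ has exactly $\ell(\mu)-\ell(\nu)$ letters equal to $1$, and each other letter supplies one factor $1-q^it^j$. So every word of nonzero probability contributes a power of $z$ times $n$ factors of the form $(1-z^s)/(1-z)$ with $s\geq1$. The coefficient therefore lies in $\Z_{\ge0}[z^{\pm1}]$. It has no pole at $z=0$, because $J_\lambda$ has coefficients in $\Z[q,t]$, the $P_\mu$ form a $\Z[t]$-basis, and $[m]_t!$ has constant term $1$.
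\end{proof}

Taking $\nu=\emptyset$ and $(a,b)=(k,1)$, we obtain the following.

\begin{corollary}
Bhattacharya's conjecture (Conjecture~\ref{Conj:B}) holds, and so does its dual form.
\end{corollary}

We do not prove Haglund's conjecture. The best we obtain in that direction is its specialization at $q=1$ for rectangles, by a separate argument.

\begin{thm}\label{Thm:Rectangle}
If $\lambda$ is a rectangle and $k$ is a positive integer, then the Jack symmetric function $P_\lambda^{(1/k)}$ is Schur positive.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{Sec:Survey} states the conjectures and the published results that we use. In Section~\ref{Sec:Reduction}, we write each step of the process as a signed combination of two simpler steps, and reduce Theorem~\ref{Thm:Main} to three local identities. These are proved in Section~\ref{Sec:Key}. Appendix~\ref{Sec:Rectangle} contains the proof of Theorem~\ref{Thm:Rectangle}.

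\subsection{Related work}

If no row is ever closed and there is no exceptional row, Definition~\ref{Def:Process} is the process of Borodin \cite{Bor95} and Kirillov \cite{Kir95} for the Jordan type of a random triangular matrix over a finite field. Closed rows correspond to chromatic quasisymmetric functions, whose Hall--Littlewood expansions were obtained in various forms in \cite{Gag24,GMRWW25,KLY25}. Thus the case $\nu=\emptyset$ of our auxiliary Theorem~\ref{Thm:Graph} is not new.

The expression of $J_\lambda$ as a signed sum of chromatic quasisymmetric functions is due to Haglund and Wilson \cite{HW20}; see also \cite{CM18}. Our contribution is the observation that this signed sum can be carried out one step at a time inside the transition probabilities, where all signs disappear.

Yip \cite{Yip12} expanded Macdonald polynomials in the Hall--Littlewood basis by alcove walks, and Mellit \cite{Mel20} related the two families by counting nilpotent endomorphisms of lattices over finite fields. The feature of Theorem~\ref{Thm:Main} which gives coefficientwise positivity is that every term has exactly the number of binomial factors needed to absorb $(1-z)^n$.

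\section{Survey}\label{Sec:Survey}

\subsection{Notation}

Our conventions for symmetric functions are those of \cite{Mac95}. We put $(t)_m=\prod_{i=1}^m(1-t^i)$ and $[m]_t!=(t)_m/(1-t)^m$, and write $\binom mr_t$ for the Gaussian binomial coefficient. Thus $Q_\mu=\prod_{i\ge1}(t)_{m_i(\mu)}P_\mu$.

\subsection{Positivity conjectures}

\begin{conj}[Haglund, see \cite{Yoo12}]
For $\lambda\vdash n$ and $k\ge1$, the Schur coefficients of $J_\lambda(x;q,q^k)/(1-q)^n$ lie in $\Z_{\ge0}[q]$.
\end{conj}

Special cases were proved by Yoo \cite{Yoo12} and Bhattacharya \cite{Bha22}. The limit $q=1$, which concerns Jack functions with parameter $1/k$, was studied in \cite{AHW21}.

\begin{conj}[Bhattacharya, see {\cite[Conjecture~1.5]{BDHT26}}]\label{Conj:B}
For $\lambda\vdash n$ and $k\ge1$, the coefficients of $J_\lambda(x;t^k,t)/(1-t)^n$ in the basis $\{P_\mu(x;t)\}$ lie in $\Z_{\ge0}[t]$.
\end{conj}

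For $k=1$, these coefficients are Kostka--Foulkes polynomials multiplied by a product of $t$-hook lengths. For $t=1$, they are the monomial coefficients of a Jack function. Their positivity and their divisibility by $\prod_im_i(\mu)!$ were proved by Knop and Sahi \cite{KS97}, and Corollary~\ref{Cor:Positive} is a $t$-analogue of both statements.

The dual form concerns the $q$-Whittaker functions $P_\mu(x;q,0)$. Comparing the dual Cauchy identities \cite[VI (5.4)]{Mac95} at $(q,t)$ and at $(0,t)$ shows that
\[
P_\lambda(x;q,t)=\sum_\mu d_{\lambda\mu}P_\mu(x;0,t)\quad\text{implies}\quad P_{\mu'}(x;t,0)=\sum_\lambda d_{\lambda\mu}P_{\lambda'}(x;t,q).
\]
Conjecture~\ref{Conj:B} is therefore equivalent to the following assertion. The coefficient of $P_\lambda(x;q,q^k)$ in $P_\mu(x;q,0)$ lies in $\Z_{\ge0}[q]$ after multiplication by $c'_\lambda(q,q^k)/(1-q)^n$, where $c'_\lambda$ is the hook product of \cite[VI.8]{Mac95}.

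\subsection{Chromatic quasisymmetric functions}

Let $\mathbb E_n$ be the set of weakly increasing functions $\e:\{1,\ldots,n\}\to\Z$ with $0\le\e(v)<v$. The unit interval graph $\Gamma_\e$ has the edges $\{u,v\}$ with $\e(v)<u<v$. For a coloring $\kappa$, let $\mathrm{des}(\kappa)$ be the number of such edges with $\kappa(u)>\kappa(v)$. We put
\[
L_\e\coloneqq(1-t)^n\sum_{\kappa\text{ proper}}t^{-\mathrm{des}(\kappa)}x^\kappa .
\]
This is $(1-t)^n$ times the chromatic quasisymmetric function of $\Gamma_\e$ at the parameter $t^{-1}$. That function is symmetric \cite{SW16}, so it is the same whether one counts ascents or descents.

For a composition $\alpha$ of $n$, let $\e_\alpha$ be the function whose graph is the disjoint union of consecutive cliques of sizes $\alpha_1,\alpha_2,\ldots$. Then
\begin{equation}\label{Eqn:Cliques}
L_{\e_\alpha}=\prod_i t^{-\binom{\alpha_i}2}(t)_{\alpha_i}\,e_{\alpha_i}.
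\end{equation}

\subsection{Modular law}

We use the formulation of \cite{Hik24}. Let $\mathbf 1_i$ be the indicator function of $i$.

\begin{dfn}
A triple $(\e,\e',\e'')$ in $\mathbb E_n$ is \emph{modular} if one of the following holds for some $i$, where $r=\e(i)$.
\begin{enumerate}
\item[(I)] $\e(i+1)=r+1$, $\e'=\e-\mathbf 1_{i+1}$, $\e''=\e+\mathbf 1_i$, and $\e$ does not take the value $i$.
\item[(II)] $\e'=\e-\mathbf 1_i$, $\e''=\e+\mathbf 1_i$, and $\e(r)=\e(r+1)$.
\end{enumerate}
A function $f$ from $\mathbb E_n$ to a $\mathbb Q(t)$-vector space satisfies the \emph{modular law} if $(1+t)f(\e)=tf(\e')+f(\e'')$ for all modular triples.
\end{dfn}

In both cases $r+1<i$. In case (II), we have $r\ge1$, and $\e(j)\neq r$ for all $j\ne i$.

\begin{thm}[Abreu--Nigro \cite{AN21}]\label{Thm:AN}
The function $\e\mapsto L_\e$ satisfies the modular law. A function satisfying the modular law is determined by its values at the functions $\e_\alpha$.
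\end{thm}

\subsection{The formula of Haglund, Haiman and Loehr}

The attacking pairs of cells in \cite{HHL05} are the edges of $\Gamma_{\e_\lambda}$, and our numbering is their reading order. Their formula for $J_\lambda$ as a sum over nonattacking fillings \cite[Section~8]{HHL05} takes the following form.

\begin{thm}[\cite{HHL05}]\label{Thm:HHL}
We have
\[
\hJ_\lambda=(1-t)^n\sum_{\kappa}t^{-\mathrm{des}(\kappa)}x^\kappa\prod_{v\in C}\rho_v(\kappa),
\]
where $\kappa$ runs over the proper colorings of $\Gamma_{\e_\lambda}$ and, with $u=\e_\lambda(v)$,
\[
\rho_v(\kappa)=\begin{cases}1&\text{if }\kappa(u)<\kappa(v),\\ (1-t\eta_v)/(1-t)&\text{if }\kappa(u)=\kappa(v),\\ \eta_v&\text{if }\kappa(u)>\kappa(v).\end{cases}
\]
\end{thm}

In the notation of \cite{HHL05}, $\eta_v=q^{\mathrm{leg}(u)+1}t^{\mathrm{arm}(u)}$.

\section{Reduction to Key Lemmas}\label{Sec:Reduction}

\subsection{Reformulation}

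Let $\V_m$ be the $\mathbb Q(q,t)$-vector space with basis the words of length $m$ in the positive integers. For $0\le r\le m$, define $\Omega_r:\V_m\to\V_{m+1}$ by
\[
\Omega_r(w)\coloneqq\sum_{c\ge1}\varphi_c^{(r)}(w)\,wc,\qquad \varphi^{(r)}_c\coloneqq\psi^{(r)}_c-\psi^{(r)}_{c-1}.
\]
The sum is finite, as $\psi_c^{(r)}(w)=1$ for large $c$. Two identities follow at once from \eqref{Eqn:Psi}. For $j\ge0$,
\begin{align}
\psi_j^{(r)}(wc)&=t^{-[j<c]}\,\psi_j^{(r)}(w)&&(0\le r\le|w|),\label{Eqn:A}\\
\psi_j^{(r-1)}(w)&=t^{-[j\le w_r]}\,\psi_j^{(r)}(w)&&(1\le r\le|w|).\label{Eqn:B}
\end{align}

Define a linear map $\pi$ on $\V_n$ by $\pi(w)=\hQ_\mu$ if the numbers $\nu'_c+\#\{i\mid w_i=c\}$ are the column lengths of a partition $\mu$, and by $\pi(w)=0$ otherwise. For $\e\in\mathbb E_n$, put
\[
\f(\e)\coloneqq\pi\,\Omega_{\e(n)}\cdots\Omega_{\e(1)}(\emptyset).
\]
This is the expectation of $\hQ_{\X_n}$ for the process of Definition~\ref{Def:Process} with $\e$ in place of $\e_\lambda$ and with no exceptional rows.

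\begin{thm}\label{Thm:Graph}
For every $\e\in\mathbb E_n$, we have $\f(\e)=L_\e\,\hQ_\nu$.
\end{thm}

By Theorem~\ref{Thm:AN}, this follows from Propositions~\ref{Prop:Parabolic} and~\ref{Prop:Modular} below. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Put $\beta_v=(\eta_v-1)/(t^{-1}-1)$. Then $\beta_v=0$ for $v\notin C$, and
\begin{equation}\label{Eqn:Beta}
(1-\beta_v)+\beta_vt^{-1}=\eta_v,\qquad 1-\beta_v=\frac{1-t\eta_v}{1-t}.
\end{equation}
For $S\subset C$, put
\[
\e_S=\e_\lambda-\sum_{v\in S}\mathbf 1_v,\qquad \beta_S=\prod_{v\in S}\beta_v\prod_{v\in C\setminus S}(1-\beta_v).
\]
By \eqref{Eqn:Jump}, we have $\e_S\in\mathbb E_n$. Its graph is $\Gamma_{\e_\lambda}$ together with the edges $\{\e_\lambda(v),v\}$ for $v\in S$. Such an edge $\{u,v\}$ multiplies the weight of a coloring by $1$, $0$ or $t^{-1}$, according as $\kappa(u)$ is less than, equal to or greater than $\kappa(v)$. By \eqref{Eqn:Beta}, $\rho_v(\kappa)$ equals $1-\beta_v$ plus $\beta_v$ times this factor. So Theorem~\ref{Thm:HHL} gives
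\begin{equation}\label{Eqn:HW}
\hJ_\lambda=\sum_{S\subset C}\beta_SL_{\e_S}.
\end{equation}

On the other hand, let $v\in C$ and $r=\e_\lambda(v)$. By \eqref{Eqn:B} and \eqref{Eqn:Beta},
\[
(1-\beta_v)\psi_c^{(r)}(w)+\beta_v\psi_c^{(r-1)}(w)=\eta_v^{[c\le w_r]}\psi_c^{(r)}(w).
\]
Comparing with \eqref{Eqn:Transition}, we see that the transition operator of step $v$ is $(1-\beta_v)\Omega_r+\beta_v\Omega_{r-1}$. For $v\notin C$, it is $\Omega_{\e_\lambda(v)}$. Expanding the product of these $n$ operators, we obtain
\[
\sum_\mu\Prob\{\X_n=\mu\}\hQ_\mu=\sum_{S\subset C}\beta_S\,\f(\e_S).
\]
By Theorem~\ref{Thm:Graph} and \eqref{Eqn:HW}, the right-hand side is $\hJ_\lambda\hQ_\nu$.
\end{proof}

\subsection{Parabolic cases}

\begin{prop}\label{Prop:Parabolic}
For every composition $\alpha$ of $n$, we have $\f(\e_\alpha)=L_{\e_\alpha}\hQ_\nu$.
\end{prop}

\begin{proof}
All rows are open at the first step of each clique. By \eqref{Eqn:Cliques} and induction on the number of cliques, it suffices to treat $\alpha=(n)$ with $\nu$ arbitrary.

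Label the rows $0,1,2,\ldots$ in order of weakly decreasing initial length, and always visit them in this order. The process chooses the distinct rows $s_1,\ldots,s_n$ successively with probability
\[
\prod_{v=1}^n(1-t)\,t^{\,s_v-\#\{u<v\,\mid\, s_u<s_v\}}.
\]
Summing over the orderings, we find that a given set $R$ of $n$ rows is chosen with probability $t^{-\binom n2}(t)_n\,t^{\sum_{s\in R}s}$.

The final shape is $\mu$ exactly when $\mu/\nu$ is a vertical strip and $R$ contains $r_i=\mu'_{i+1}-\nu'_{i+1}$ rows of initial length $i$ for every $i\ge0$. The least value of $\sum_{s\in R}s$ over such sets is $\n(\mu)-\n(\nu)$. Hence
\[
\Prob\{\X_n=\mu\}=t^{-\binom n2}(t)_n\cdot t^{\n(\mu)-\n(\nu)}\frac1{(t)_{r_0}}\prod_{i\ge1}\binom{m_i(\nu)}{r_i}_t .
\]
By the Pieri rule \cite[III (3.2)]{Mac95}, the coefficient of $P_\mu$ in $e_nP_\nu$ is $\prod_{i\ge1}\binom{m_i(\mu)}{r_{i-1}}_t$. Since $m_i(\mu)-r_{i-1}=m_i(\nu)-r_i$, the coefficient of $Q_\mu$ in $e_nQ_\nu$ is
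\[
\prod_{i\ge1}\frac{(t)_{m_i(\nu)}}{(t)_{r_{i-1}}(t)_{m_i(\nu)-r_i}}=\frac1{(t)_{r_0}}\prod_{i\ge1}\binom{m_i(\nu)}{r_i}_t .
\]
So $\Prob\{\X_n=\mu\}$ is the coefficient of $\hQ_\mu$ in $t^{-\binom n2}(t)_ne_n\hQ_\nu$.
\end{proof}

\subsection{Auxiliary subspaces}

Let $\tau_m$ exchange the letters of a word in positions $m$ and $m+1$. In each $\V_l$ with $l>m$, define
\begin{align*}
\K_m&\coloneqq\operatorname{Span}\{w-\tau_mw\},\\
\M_m&\coloneqq\operatorname{Span}\bigl(\{w\mid w_m=w_{m+1}\}\cup\{w+t\,\tau_mw\mid w_m>w_{m+1}\}\bigr).
\end{align*}
Note that $\pi(\K_m)=0$.

\begin{lemma}\label{Lem:Basic}
If $r\ne m$, then $\Omega_r(\K_m)\subset\K_m$ and $\Omega_r(\M_m)\subset\M_m$.
\end{lemma}

\begin{proof}
The positions $m$ and $m+1$ are both greater than $r$ or both at most $r$. So $\psi^{(r)}_c(\tau_mw)=\psi^{(r)}_c(w)$, and $\Omega_r$ appends the same combination of letters to $w$ and to $\tau_mw$.
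\end{proof}

\subsection{Local identities}

The following three lemmas are the counterparts of the key lemmas of \cite{Hik24} for our operators.

\begin{lemma}\label{Lem:Key1}
For $0\le r<m$, we have $\Omega_r\Omega_r(\V_{m-1})\subset\M_m$.
\end{lemma}

\begin{lemma}\label{Lem:Key2}
For $r\ge1$, we have $\bigl((1+t)\Omega_r-t\Omega_{r-1}-\Omega_{r+1}\bigr)(\M_r)\subset\K_r$.
\end{lemma}

\begin{lemma}\label{Lem:Key3}
For $0\le r<m-1$, we have
\[
\bigl((1+t)\Omega_{r+1}\Omega_r-t\Omega_r\Omega_r-\Omega_{r+1}\Omega_{r+1}\bigr)(\V_{m-1})\subset\K_m .
\]
\end{lemma}

\begin{prop}\label{Prop:Modular}
The function $\f$ satisfies the modular law.
\end{prop}

\begin{proof}
Let $(\e,\e',\e'')$ be a modular triple. We follow the vector whose image under $\pi$ is $(1+t)\f(\e)-t\f(\e')-\f(\e'')$ through the $n$ steps.

In case (I), the three products of operators differ only at steps $i$ and $i+1$. By Lemma~\ref{Lem:Key3}, their combination lies in $\K_i$ after step $i+1$. Since $\e$ omits the value $i$, it stays in $\K_i$ by Lemma~\ref{Lem:Basic}.

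In case (II), the products differ only at step $i$. As $\e(r)=\e(r+1)$, Lemma~\ref{Lem:Key1} shows that their common value after step $r+1$ lies in $\M_r$. No step other than $i$ involves $\Omega_r$, so this value is still in $\M_r$ after step $i-1$. By Lemma~\ref{Lem:Key2}, the combination lies in $\K_r$ after step $i$, and it stays there by Lemma~\ref{Lem:Basic}.

In both cases the resulting vector is annihilated by $\pi$.
\end{proof}

\section{Proof of the Key Lemmas}\label{Sec:Key}

\subsection{Proof of Lemma~\ref{Lem:Key1}}

Let $w$ have length $m-1$, and write $\varphi=\varphi^{(r)}$. The coefficient of $wcd$ in $\Omega_r\Omega_r(w)$ is $\varphi_c(w)\varphi_d(wc)$. By \eqref{Eqn:A}, $\varphi_d(wc)$ equals $t^{-1}\varphi_d(w)$ for $d<c$ and $\varphi_d(w)$ for $d>c$. So for $c>d$, the coefficient of $wdc$ is $t$ times that of $wcd$. \qed

\subsection{Proof of Lemma~\ref{Lem:Key2}}

The operator in question sends a word $w$ to $\sum_c(g_c(w)-g_{c-1}(w))\,wc$, where
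\[
g_j=(1+t)\psi_j^{(r)}-t\psi_j^{(r-1)}-\psi_j^{(r+1)}.
\]
Put $a=w_r$ and $b=w_{r+1}$. By \eqref{Eqn:B},
\[
g_j(w)=\psi_j^{(r+1)}(w)\Bigl((1+t)t^{-[j\le b]}-t^{1-[j\le a]-[j\le b]}-1\Bigr).
\]
The second factor is $t-1$ if $b<j\le a$, it is $(1-t)/t$ if $a<j\le b$, and it is $0$ otherwise. The first factor is invariant under $\tau_r$.

If $a=b$, then $w$ is therefore sent to $0$. If $a>b$, then $t\,g_j(\tau_rw)=-g_j(w)$ for all $j$, so $w+t\,\tau_rw$ is sent to
\[
\sum_c\bigl(g_c(w)-g_{c-1}(w)\bigr)\bigl(wc-\tau_r(wc)\bigr)\in\K_r. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{Lem:Key3}}

Fix a word $w$ of length $m-1$. For a vector $y=\sum_{c,d}y_{cd}\,wcd$ and integers $0\le j\le l$, put
\[
G_{jl}(y)=\sum_{c\le j,\ d\le l}(y_{cd}+y_{dc}).
\]
If all $G_{jl}(y)$ vanish, then taking differences in $j$ and $l$ gives $y_{cd}=-y_{dc}$ for all $c$ and $d$, so $y\in\K_m$.

Let $y=\Omega_{s'}\Omega_s(w)$, and write $\psi=\psi^{(s)}(w)$ and $\psi'=\psi^{(s')}(w)$. By \eqref{Eqn:A},
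\[
\sum_{c\le j,\ d\le l}y_{cd}=\psi_j\psi'_l,\qquad \sum_{c\le l,\ d\le j}y_{cd}=\bigl(\psi_j+t^{-1}(\psi_l-\psi_j)\bigr)\psi'_j .
\]
Hence
\[
G_{jl}(y)=\psi_j\psi'_l+t^{-1}\psi_l\psi'_j+(1-t^{-1})\psi_j\psi'_j .
\]
Now put $\chi_j=\psi_j^{(r+1)}(w)$ and $\epsilon_j=t^{-[j\le w_{r+1}]}$, so that $\psi_j^{(r)}(w)=\epsilon_j\chi_j$ by \eqref{Eqn:B}. Substituting, we find that the value of $G_{jl}$ on the vector in the lemma is
\[
-(1+t^{-1})(1-t\epsilon_j)(1-\epsilon_l)\,\chi_j\chi_l-(1-t^{-1})(1-t\epsilon_j)(1-\epsilon_j)\,\chi_j^2 .
\]
If $j\le w_{r+1}$, then $t\epsilon_j=1$. Otherwise $\epsilon_j=\epsilon_l=1$. In either case the expression vanishes. \qed

\appendix

\section{Schur positivity for rectangles}\label{Sec:Rectangle}

We prove Theorem~\ref{Thm:Rectangle}. Let $\lambda$ have $a$ rows of length $m$, where we may assume $m\ge2$, and put $\theta=1/k$.

\subsection{A random matrix formula}

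By the dual Cauchy identity, the coefficient of $s_\kappa$ in $P_\lambda^{(1/k)}$ equals the coefficient of $P^{(k)}_{\lambda'}$ in $s_{\kappa'}$. In $m$ variables we have $P^{(k)}_{\lambda'}=(z_1\cdots z_m)^a$, and the polynomials $P^{(k)}_\mu$ are orthogonal on the torus for the weight $\prod_{i<j}|z_i-z_j|^{2\theta}$ \cite[VI.10]{Mac95}. So the coefficient is the mean of $s_{\kappa'}(z)(z_1\cdots z_m)^{-a}$ for this weight. It therefore suffices to show that the character of every finite-dimensional unitary representation $(\sigma,V)$ of $U(m)$ has nonnegative mean.

We use the model of Killip and Nenciu \cite[Theorem~1.2]{KN04}, with the basis written in reverse order. Let $\alpha_0,\ldots,\alpha_{m-1}$ be independent complex random variables with rotation invariant laws. Assume that $|\alpha_0|=1$ and that, for $j\geq1$, the variable $r_j^2=1-|\alpha_j|^2$ has density $j\theta x^{j\theta-1}$ on $[0,1]$. Let $G_0=\operatorname{diag}(\bar\alpha_0,1,\ldots,1)$. For $j\ge1$, let $G_j$ be the identity matrix except for the block $\left(\begin{smallmatrix}-\alpha_j&r_j\\ r_j&\bar\alpha_j\end{smallmatrix}\right)$ in positions $j$ and $j+1$. Then the eigenvalues of $U=G_0G_1\cdots G_{m-1}$ have the above weight as their law. The order of the factors differs from that in \cite{KN04}, but all orders give conjugate matrices, since $G_i$ and $G_j$ commute for $|i-j|>1$.

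Multiplying $\alpha_j$ by a phase $\zeta$ turns $U$ into a conjugate of $dU$. Here $d$ is diagonal, with entries $\zeta,\bar\zeta$ in positions $j,j+1$ if $j\ge1$, and with entry $\bar\zeta$ in position $1$ if $j=0$. These matrices generate the diagonal torus. Hence $\mathbb E\tr\sigma(U)=\mathbb E\tr(\Pi\sigma(U))$, where $\Pi$ is the orthogonal projection onto the zero weight space $V_0$.

For $j\geq1$, the operator $\sigma(G_j)$ changes weights by multiples of the $j$-th simple root. The simple roots are linearly independent, so $\Pi\sigma(U)\Pi$ is the product of the operators $\Pi\sigma(G_j)\Pi$. On the zero weight vector of a component of spin $l$ for the $j$-th copy of $U(2)$, the $j$-th of these operators is $p_l(1-2r_j^2)$, where $p_l$ is the Legendre polynomial. For $u>0$, we have
\[
\int_0^1p_l(1-2x)\,ux^{u-1}dx=\prod_{i=1}^l\frac{i-u}{i+u}.
\]
Let $R_j(u)$ be the self-adjoint operator on $V_0$ with these eigenvalues. By independence,
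\[
\mathbb E\tr\sigma(U)=\tr D,\qquad D\coloneqq R_1(\theta)R_2(2\theta)\cdots R_{m-1}((m-1)\theta).
\]

\subsection{Intertwining operators}

Put $A_1=1$ and $A_{j+1}=R_1(\theta)\cdots R_j(j\theta)A_j$. We recall the following facts about the spherical principal series of $GL_j(\mathbb C)$; see \cite{Duf75,Vog86}. Normalize the parameters so that $\varrho=(\frac{j-1}2,\ldots,\frac{1-j}2)$ gives the trivial representation. The $R_i(u)$ are the normalized intertwining operators of the simple reflections on the multiplicity spaces of the $U(j)$-types. Thus $A_j$ is the long intertwining operator at the parameter $\theta\varrho$. It is self-adjoint, and it is positive semidefinite if the spherical irreducible representation with this parameter is unitary.

This representation is unitary for $\theta=1/k$. Indeed, write $j=bk+s$ with $0\le s<k$, and group the coordinates of $\varrho/k$ by their index modulo $k$. We obtain strings with step $1$. There are $s$ strings of length $b+1$, with centers $(s+1-2i)/2k$ for $1\le i\le s$. If $b>0$, there are also $k-s$ strings of length $b$, with centers $(k-s+1-2i)/2k$ for $1\le i\le k-s$. For each length, the centers are symmetric about $0$ and lie in $(-\frac12,\frac12)$. The representation is therefore a constituent of one induced from trivial representations and Stein's complementary series \cite{Ste67}, and so it is unitary. Hence every $A_j$ is positive semidefinite.

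\subsection{End of the proof}

Let $E=\im A_{m-1}$. We have $A_m=DA_{m-1}$, and taking adjoints gives $A_m=A_{m-1}D^*$. Thus $DE=\im A_m\subset E$.

For $i>j$, the operator $R_i(u)$ commutes with $A_j$. So $D(\im A_j)\subset\im A_{j+1}$ for $j<m$, and $D^{m-1}V_0\subset E$. It follows that $D$ is nilpotent on $V_0/E$, and
\[
\tr D=\tr(D|_E)=\tr\bigl(A_m|_E\,(A_{m-1}|_E)^{-1}\bigr).
\]
This is the trace of a product of two positive semidefinite operators, so it is nonnegative. \qed

\end{document}
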